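# Coding Theorem and Converse for Reed–Muller Codes on Channels with Memory

Claude

*Autonomous unpublished manuscript*

*Abstract*—Binary Reed–Muller codes, transmitted in their natural order, are shown to have vanishing block error probability at every positive rate below the symmetric capacity of any injective indecomposable finite-state channel. No scrambler, interleaver, or random coset is used. This answers two questions of Pfister, Kashyap, Chamberland, and Reeves (2026), who obtained vanishing bit error probability with random scrambling. The coding theorem is proved for a larger class of stationary channels with arbitrary output alphabet and infinite memory, including intersymbol interference with autoregressive Gaussian noise. Without injectivity, and without any rate for the loss of memory, the equivocation per symbol still tends to zero. A matching weak converse is derived for finite-state channels. Examples show that injectivity cannot simply be dropped and that total ergodicity, which suffices for general codes, does not suffice for Reed–Muller codes.

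*Index Terms*—Block error probability, channels with memory, coding theorem, finite-state channels, mixing conditions, Reed–Muller codes, symmetric capacity, weak converse

## I. INTRODUCTION

*Motivation.* Reed–Muller (RM) codes achieve capacity on the erasure channel [2] and on all binary memoryless symmetric channels, for bit errors [3] and for block errors [4]. The proofs need noise that is invariant under the affine permutations of the coordinates, and an error event that does not depend on the codeword. Burst noise destroys the first property, and intersymbol interference destroys both.

The best result known to us for such channels is due to Pfister, Kashyap, Chamberland, and Reeves [5]. They apply an independent random affine map, known to the receiver, to each short block of the codeword. They prove that the bit error probability then vanishes below the symmetric capacity of an injective indecomposable finite-state channel. They ask whether the scrambling can be removed, and whether the block error probability vanishes.

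*Main contributions.* We answer both questions affirmatively, under the same hypotheses (Corollary 3.4). This is a special case of a coding theorem for abstract stationary channels (Theorem 3.1). A statement on the equivocation holds under weaker conditions (Theorem 3.2). For finite-state channels the symmetric capacity is the exact threshold (Theorem 3.5).

We use the channel model of Mittelbach and Jorswieck [1], who removed $\psi$-mixing from the coding theorem for abstract channels. There, as here, the rate is certified on a single block with independent inputs from a finite alphabet. We quantize the output of such a block, so that weak memory conditions suffice to compare its distant translates with a memoryless channel. In [1] the code then comes from Feinstein's lemma. Here it is prescribed, and three further observations are needed.

First, the code supplies its own random coset. Fix $j$ of the $n$ variables of a random polynomial, with $\sqrt n\ll j\ll n$. The restriction is almost a uniformly random word. Yet given the preceding restrictions, it typically lies in a known coset of a code of almost the original rate (Paragraph B.3).

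Second, stationarity does the work of the linear scrambler. It suffices to decode one linear functional of a block, because its time shifts give a recurrence for the codeword.

Third, distant inputs matter only at a sparse random set of times, where they are exactly independent and uniform.

*More related work.* Decimating one RM codeword into well-separated blocks is an idea of [5]. Our analysis of memoryless channels builds on the two-look method of Reeves and Pfister [3], [6], the weak decoding, boosting, and list decoding arguments of Abbe and Sandon [4], and the three-look recursion of Pfister and Reeves [7]. We extend these to error events that depend on the codeword. For this we derive hypercontractivity from bounded independence, as Barak et al. [8] did. Abdelhadi et al. [9] decoded one linear functional at a time for two codewords in memoryless additive noise. The use of linearly independent transition laws to pass from information to estimation appears in [6].

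## II. MODEL AND PRELIMINARIES

This section introduces the channel, the codes, and the tools for the coding theorem. The lemmas are proved in Appendix A.

### II.A. General Notation

We write $\mathbb F=\mathbb F_2$. Vector spaces over $\mathbb F$ are finite, intervals consist of integers, and logarithms have base 2. The interval $[0,2^n)$ is identified with $\mathbb F^n$ through binary digits, and $|v|$ is the Hamming weight. The coset of $u$ w.r.t. a subspace $V$ is written $u\bmod V$.

The code $\mathrm{RM}(r,n)$ consists of the polynomial functions of degree at most $r$ on $\mathbb F^n$, and equals $\{0\}$ for $r<0$. Its analog with values in a vector space $G$ is $G\otimes\mathrm{RM}(r,n)$. For $0\le r\le n$ we use the following standard facts. The minimum distance is $2^{n-r}$, the dual code is $\mathrm{RM}(n-r-1,n)$, and $\{v:|v|\le r\}$ is an information set. Any set of fewer than $2^{r+1}$ coordinates of a uniform codeword is independent and uniform. The rate $\rho(r,n)$ is nonincreasing in $n$, and uniformly in $r$

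$$\rho(r,n)=\Phi\big((2r-n)/\sqrt n\big)+o(1),\tag{1}$$

where $\Phi$ is the standard normal distribution function.

### II.B. Channel Model and Channel Properties

As in [1], a channel $\kappa$ assigns to each input $x\in\mathbb F^{\mathbb Z}$ a law $\kappa(x,\cdot)$ of an output sequence $Y$ with arbitrary measurable alphabet. All channels are stationary. We denote by $\mathcal Y_J$ the $\sigma$-algebra generated by $Y_J$.

**(2.1) Definition (Forgetful channel).** Let $\epsilon_k(g)$ be the least number such that, for all $B\in\mathcal Y_{[0,k)}$,

$$|\kappa(x,B)-\kappa(x',B)|\le\epsilon_k(g)\quad\text{whenever }x=x'\text{ on }[-g,k+g),\tag{2}$$

$$|\kappa(x,B\cap B')-\kappa(x,B)\kappa(x,B')|\le\epsilon_k(g)\quad\text{for all }x\text{ and }B'\in\mathcal Y_{(-\infty,-g)}.\tag{3}$$

The channel is *forgetful* if $\epsilon_k(g)\to0$ as $g\to\infty$ for every $k$. It is *rapidly forgetful* if, for every $k$ and $C$, we have $\epsilon_k(g)\le2^{-C(\log g)^2}$ for all large $g$.

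No uniformity in $k$ is required. For a forgetful channel, $\kappa(\cdot,B)$ is continuous for cylinder sets $B$, and hence measurable for all $B$. Thus an i.i.d. uniform input defines a joint law of $(X,Y)$, denoted by $\mathrm P^\circ$.

**(2.2) Definition (Injectivity, quantizer).** The channel is *injective* if, for every finite interval $J$, the measures $\mathrm P^\circ(Y\in\cdot\mid X_J=u)$, $u\in\mathbb F^J$, are linearly independent.

A *quantizer* on a finite interval $I$ is a measurable function $q$ of $Y_I$ with finitely many values. Applied to $Y_{t+I}$, it is written $q_t$.

**(2.3) Lemma** *(Decoupling). Let $q$ be a quantizer with $\nu$ values on $[b,b+k)$, and let $J\supset[b-g,b+k+g)$ be a finite interval. Put $K(\cdot|u)=\mathrm P^\circ(q\in\cdot\mid X_J=u)$. Let $t_1<t_2<\cdots$ have spacing at least $k+g$. For every input $x$, the variables $q_{t_i}$ can be coupled with independent variables of laws $K(\cdot|x_{t_i+J})$ so that each pair differs with probability at most $(\nu+1)\epsilon_k(g)$.*

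### II.C. Reed–Muller Codes and Information Transmission

**(2.4) Transmission and decoding error.** A uniform codeword $X\in\mathrm{RM}(r,m)$ is sent during $[0,N)$, where $N=2^m$. The inputs outside this interval may be any function of the codeword. The decoder sees $Y_{[0,N)}$ and may use private coins. Its error probability $P_e$ is the supremum of $\mathrm P(\hat X\ne X)$ over the outside inputs.

**(2.5) Definition (RM field).** A random map $U:\mathbb F^n\to G$ is an *RM field* if $U=\sum_ib_if_i$, where $(b_i)$ is a basis of $G$ and the $f_i$ are independent and uniform on codes $\mathrm{RM}(r_i,n)$. It has *order at least $r$* if each of these codes contains $\mathrm{RM}(r,n)$.

The law of an RM field is invariant under affine permutations of $\mathbb F^n$. Its restriction to an affine subspace is an RM field with the same $b_i$ and $r_i$.

**(2.6) Lemma** *(Decimated blocks). Let $X$ be uniform on $\mathrm{RM}(r,m)$, let $e\le j\le m$, and let $J\subset[0,2^j)$ be an interval with at most $2^e$ points. Then $v\mapsto X_{v2^j+J}$ is an RM field on $\mathbb F^{m-j}$ of order at least $r-e$.*

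### II.D. Symmetric Capacity

**(2.7) Definition (Symmetric capacity).** With mutual information computed under $\mathrm P^\circ$,

$$C_{\rm sym}=\lim_{k\to\infty}\frac1kI(X_{[0,k)};Y_{[0,k)})=\sup_k\frac1kI(X_{[0,k)};Y_{[0,k)}).$$

The equality holds because these mutual informations are superadditive for a stationary pair with independent inputs [1, Lem. 2.16].

**(2.8) Definition (Admissible pair).** Let $u,y$ be finite-valued random variables, with $u$ in a nonzero vector space $\bar G$. The pair $(u,y)$ is *$R$-admissible* if

$$H(u\mid y,\,u\bmod V)<(1-R)\dim V\quad\text{for every nonzero subspace }V\subset\bar G.$$

This property survives small changes of $R$ and of the joint law.

**(2.9) Lemma** *(One quantized block suffices). If $0<R<C_{\rm sym}$, then there are an integer $k$, a quantizer $q$ on $[0,k)$, and a linear surjection $A:\mathbb F^k\to\bar G\ne\{0\}$ such that $(AX_{[0,k)},q)$ is $R$-admissible under $\mathrm P^\circ$.*

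### II.E. Proving Achievability

**(2.10) Lemma** *(Continuity). Let $(u,y)$ and $(u',y')$ be jointly distributed arrays of $M$ symbols from a finite alphabet $\bar G\times\mathcal T$. Suppose they differ in an expected fraction at most $\delta\le1/2$ of the positions. Then for every subspace $\mathcal C\subset\bar G^M$,*

$$\big|H(u\mid y,\,u\bmod\mathcal C)-H(u'\mid y',\,u'\bmod\mathcal C)\big|\le M\tau(\delta),$$

*where $\tau(\delta)=h_2(\delta)+2\delta\log|\bar G\times\mathcal T|$ and $h_2$ is the binary entropy function.*

**(2.11) Theorem** *(RM fields on memoryless channels). Let $W$ be a memoryless channel from a vector space $G$ to a finite set. Let $A:G\to\bar G$ be a linear surjection, and let $R_-,R_0\in(0,1)$. Assume that $(Au,y)$ is $R_0$-admissible when $u$ is uniform and $y\sim W(\cdot|u)$.*

*Let $n\to\infty$ with $\rho(r_-,n)\to R_-$ and $\rho(r_0,n)\to R_0$. Let $U:\mathbb F^n\to G$ be an RM field of order at least $r_-$, let $T$ be its output through $W$, and put*

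$$\sigma=AU\bmod\bar G\otimes\mathrm{RM}(r_0,n).$$

*(i) We have $H(AU\mid T,\sigma)=o(2^n)$.*

*(ii) If the laws $W(\cdot|u)$ are linearly independent, then for large $n$ the whole of $AU$ can be recovered from $(T,\sigma)$ with error probability at most $2^{-\gamma\sqrt n\log n}$. The constant $\gamma>0$ does not depend on the fields $U$.*

The proof is given in Appendix B. Since the theorem applies to every sequence of fields, its conclusions are uniform in $U$. No symmetry of $W$ is assumed.

## III. CODING THEOREM AND WEAK CONVERSE

Throughout this section, $m\to\infty$ and $r=r_m$ satisfies $\rho(r,m)\to R>0$. The positive constants $\gamma,\theta$ may change from line to line.

### III.A. Theorems and Proofs

**(3.1) Theorem** *(Coding theorem). Let $\kappa$ be rapidly forgetful and injective, and let $R<C_{\rm sym}$. Then there are $\gamma>0$ and decoders for $\mathrm{RM}(r,m)$ such that*

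$$P_e\le2^{-\gamma\sqrt m\log m}\quad\text{for all large }m.$$

*Proof:* (i) *Setup.* Fix $R_0\in(R,C_{\rm sym})$ and take $k,q,A$ from Lemma 2.9 for the rate $R_0$. Let $q$ have $\nu$ values. For $\eta>0$, let $\tilde q$ equal $q$ with probability $1-\eta$, and be uniform on these values otherwise. Choose $\eta<R/4$ so small that $R_0$-admissibility persists when $q$ is replaced by $\tilde q$ and then erased with probability $\eta$.

Choose $g$ with $\epsilon_k(g)\le\eta^2/\nu$, and put $J=[-g,k+g)$ and $G=\mathbb F^J$. We regard $A$ as a map on $G$.

By injectivity, the vectors $(\mathrm P^\circ(B\mid X_J=u))_{u\in G}$, with $B$ a cylinder set, span $\mathbb R^G$. Otherwise a nontrivial combination of the conditional laws would vanish on cylinder sets, and hence identically. So there is a quantizer $q'$ on some interval $[-k',k')\supset J$ whose conditional laws given $X_J$ are linearly independent.

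Using fresh private coins, the decoder forms the *observation at time $t$*. It is $(1,q'_t)$ with probability $\eta$, and $(0,\tilde q_t)$ otherwise. Let $W(\cdot|u)$ be the law of the observation at time 0 given $X_J=u$ under $\mathrm P^\circ$. Then $W$ and $A$ satisfy the hypotheses of Theorem 2.11, including that of part (ii).

Since $\kappa$ is rapidly forgetful, we can choose integers $l$ with $m^{1/3}\le l=o(\sqrt m)$ such that $L=2^l$ satisfies

$$\epsilon_{2k'}(L-k')\le2^{-3m}.\tag{4}$$

Let $K(\cdot|x)$ be the law of the observation given $X_{[-L,L)}=x$, and let $K_0(\cdot|u)$ be the law of $(0,\tilde q)$ given $X_J=u$, both under $\mathrm P^\circ$. Every symbol $y=(0,b)$ has $K_0(y|u)\ge\eta/\nu$. Therefore (2) gives

$$K(y|x)\ge(1-\eta)\big(K_0(y|x_J)-\epsilon_k(g)\big)\ge(1-\eta)^2K_0(y|x_J).$$

Consequently there is a transition kernel $K_1$ with

$$K(\cdot|x)=(1-2\eta)K_0(\cdot|x_J)+2\eta K_1(\cdot|x).\tag{5}$$

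(ii) *Decoding along an arithmetic progression.* Let

$$2l\le j\le r+l+3,\qquad n=m-j,\qquad L\le s\le2^j-L.$$

Then $n\ge m/3$ for large $m$. Let $r_-$ and $r_0$ be the largest integers with $\rho(r_-,n)\le R/2$ and $\rho(r_0,n)\le R_0$. For large $m$, uniformly in $j$,

$$r_-\le r-l-1,\qquad r-j+2l\le r_0.\tag{6}$$

The first inequality follows from $\rho(r-l-1,n)\ge\rho(r-l-1,m)\to R$. For the second, apply (1) to $\rho(r-j+2l,n)$. The argument of $\Phi$ is $(2r-m-j+4l)/\sqrt{m-j}$. It is at most $\Phi^{-1}(R)+o(1)$ if $j\le m^{2/3}$, and tends to $-\infty$ otherwise.

For $v\in[0,2^n)$ put

$$U_v=X_{v2^j+s+J},\qquad\tilde U_v=X_{v2^j+s+[-L,L)},$$

and let $T_v$ be the observation at time $v2^j+s$. By Lemma 2.6 and (6), both $U$ and $\tilde U$ are RM fields of order at least $r_-$. We claim that

$$AU\text{ can be recovered from }T\text{ and }\sigma=AU\bmod\bar G\otimes\mathrm{RM}(r_0,n)\text{ with error probability at most }2^{-\gamma\sqrt m\log m},\tag{7}$$

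uniformly in $j$, $s$, and the outside inputs.

Apply Lemma 2.3 to the quantizer $(q,q')$. By (4), at a cost $O(2^{-2m})$ in total variation, we may assume that the $T_v$ are conditionally independent given $X$, with laws $K(\cdot|\tilde U_v)$. Generate them according to (5), and let $S$ be the set of sites at which $K_1$ is used. Each site belongs to $S$ with probability $2\eta$, independently of the other sites and of $X$.

Call $S$ *free* if the restriction of $\mathrm{RM}(r_-,n)$ to $S$ is all of $\mathbb F^S$. Adding any element of $\mathbb F^{[-L,L)\setminus J}\otimes\mathrm{RM}(r_-,n)$ to $\tilde U$ preserves its law and leaves $U$ unchanged. So given $U$ and a free $S$, the $\tilde U_v$, $v\in S$, are independent uniform extensions of the $U_v$. The extensions outside $S$ are not used.

Given a free $S$, the pair $(U,T)$ therefore has the same law as in the experiment where all extensions are drawn independently and uniformly. In that experiment, $T$ is the output of $U$ through the memoryless channel $W$.

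If $S$ is not free, it contains the support of a nonzero word of $\mathrm{RM}(n-r_--1,n)$. Every decoder for that code then fails with probability at least $1/2$ when $S$ is erased. The rate of that code tends to $1-R/2<1-2\eta$. Theorem 2.11(ii), applied to the binary erasure channel with $\sigma=0$, thus shows that $S$ is free except with probability $2^{-\gamma\sqrt n\log n}$. A second application of Theorem 2.11(ii), now to $W$, proves (7).

(iii) *First stage.* Take $j=2l$. Then $\sigma=0$ by (6). Apply (7) for all $L\le s\le L^2-L$, and let $a\ne0$ be a coordinate of $A$. In each aligned block of length $L^2$, with positions counted from its start, we learn

$$a(X_{[s,s+k)}),\qquad L\le s\le L^2-L.\tag{8}$$

Solving for the first or the last variable that occurs in $a$ makes (8) a recurrence in either direction. The restrictions of its solutions to $[2L,L^2-2L)$ thus form a coset of a space $\mathcal N$ with $|\mathcal N|\le2^k$. No nonzero $c\in\mathcal N$ has $k$ consecutive zeros. For each such $c$, choose a set $D_c$ of at least $L/4$ points of its support, with spacing at least $2L$.

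Linear independence provides a function $\varphi$ with $\sum_yW(y|u)\varphi(y)=(-1)^{u_0}$ for all $u\in G$. Let $\varphi_t$ be its value on the observation at time $t$. The decoder selects a member $x$ of the coset satisfying

$$\sum_{t\in D_c}(-1)^{x_t}\varphi_t>0\quad\text{for all nonzero }c\in\mathcal N.\tag{9}$$

At most one member qualifies, since adding $c$ reverses the sign of the sum over $D_c$.

The inputs within one block are i.i.d. uniform, because $L^2<2^{r+1}$. By Lemma 2.3 and (4), the variables $(-1)^{X_t}\varphi_t$, $t\in D_c$, agree with bounded i.i.d. variables of mean 1, except with probability $O(L2^{-3m})$. By Hoeffding's inequality, the true word satisfies (9) in every block except with probability

$$N2^k\big(e^{-\theta L}+O(L2^{-3m})\big)\le2^{-m}.$$

(iv) *Later stages.* Call stage $j$ *complete* if all bits outside the intervals $[i2^j-2L,i2^j+2L)$, $i\in\mathbb Z$, are known. Part (iii) completes stage $2l$.

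Suppose stage $j-1$ is complete. The unknown positions occupy at most $8L\le2^{2l}$ residues modulo $2^j$. Write a codeword supported on these positions as

$$c(t+v2^j)=\sum_Bc_B(t)\,v^B,\qquad c_B\in\mathrm{RM}(r-|B|,j),$$

where $v^B$ runs through the monomials in the digits of $v$. Each $c_B$ is supported on those residues. By the minimum distance, it vanishes unless $|B|\le r-j+2l$. In view of (6), all codewords consistent with the known bits give the same $\sigma$. Thus $\sigma$ is known for every $s$.

Apply (7) for all $s$ with $|s-2^{j-1}|\le3L$. Running the recurrence from the known bits on the left recovers the missing interval around each odd multiple of $2^{j-1}$. This completes stage $j$.

After stage $j=r+l+3$, at most $4L\,2^{m-j}=2^{m-r-1}$ positions are unknown. This is less than the minimum distance, so $X$ is determined. We have used (7) at most $L^2+7Lm=2^{o(\sqrt m)}$ times. A union bound over the first incorrect step finishes the proof. ∎

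**(3.2) Theorem** *(Equivocation). Let $\kappa$ be forgetful and let $R<C_{\rm sym}$. Then $H(X\mid Y_{[0,N)})=o(N)$, uniformly in the outside inputs.*

*Proof:* Take $k,q,A$ from Lemma 2.9, and let $q$ have $\nu$ values. Fix $g$ so large that $\delta=(\nu+1)\epsilon_k(g)\le1/2$. Put $J=[-g,k+g)$, $j=\lceil\log m\rceil$, and $n=m-j$.

For $g\le s\le2^j-k-g$, the field $U_v=X_{v2^j+s+J}$ has order at least $r-j$, and $AU\in\bar G\otimes\mathrm{RM}(r,n)$. Theorem 2.11(i) applies, with $\sigma=0$, to the channel $W(\cdot|u)=\mathrm P^\circ(q\in\cdot\mid X_J=u)$. Together with Lemmas 2.3 and 2.10 it gives, uniformly in $s$,

$$H(AU\mid Y_{[0,N)})\le2^n\big(\tau(\delta)+o(1)\big).$$

The function $\tau$ does not depend on $g$.

The shifts of a nonzero coordinate of $A$ are linearly independent. Hence these fields $AU$ together leave at most $k+2g$ bits undetermined in each block of length $2^j$. It follows that $\limsup H(X\mid Y_{[0,N)})/N\le\tau(\delta)$. Now let $g\to\infty$. ∎

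### III.B. Finite-State Channels

**(3.3) Indecomposable finite-state channels.** Such a channel has finite alphabets and a transition law $P(y_t,s_{t+1}\mid x_t,s_t)$. Indecomposability [10, Sec. 4.6] means that the influence of the initial state on the law of the state vanishes with time, uniformly in the input. So for some $n_0$, every input word of length $n_0$ contracts the total variation distance between state laws by a factor $1/2$.

Letting the starting time tend to $-\infty$ therefore defines a stationary channel. Conditioning on outputs before time $-g$, or changing inputs before that time, affects later outputs only through the law of the state $S_{-g}$. Hence $\epsilon_k(g)\le2^{-\lfloor g/n_0\rfloor}$.

For the same reason, Lemma 2.3 holds with this bound when the channel starts at time 0 in an arbitrary state, provided that all $t_i+J\subset[0,\infty)$. The proofs above use the actual transmission only through such applications of the lemma.

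Conditioning on $S_0$ changes mutual information by a bounded amount, so $C_{\rm sym}$ is the usual symmetric capacity. In [5], injectivity means that the laws $\mathrm P^\circ(Y_{[0,k)}\in\cdot\mid X_{[0,k)}=u)$ are linearly independent for all large $k$. This implies injectivity in our sense, because conditioning on fewer inputs averages disjoint sets of these laws. We have obtained the following result.

**(3.4) Corollary** *(No scrambling, block error). On an injective indecomposable binary-input finite-state channel with unknown initial state, RM codes of any limiting rate $R\in(0,C_{\rm sym})$ have block error probability at most $2^{-\gamma\sqrt m\log m}$ for large $m$. Without injectivity, their equivocation is $o(N)$.*

**(3.5) Theorem** *(Weak converse). On an indecomposable finite-state channel with any initial state, if $R>C_{\rm sym}$, then every sequence of decoders for $\mathrm{RM}(r,m)$ has $\liminf P_e\ge1-C_{\rm sym}/R$.*

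*Proof:* Divide $[0,N)$ into blocks $I=[t,t+k)$, where $k$ is a fixed power of two. Then

$$I(X;Y_{[0,N)})\le\sum_I\big(H(Y_I)-H(Y_I\mid X_I,S_t)\big)=\sum_II(X_I,S_t;Y_I).$$

For $t\ge m$ and large $m$, the inputs on $[t-m,t+k)$ are i.i.d. uniform. By the contraction in Paragraph 3.3, the law of $(X_I,S_t,Y_I)$ converges to its law under $\mathrm P^\circ$, uniformly in such $t$. With $\mathcal S$ the state set, Definition 2.7 yields

$$\limsup\frac1NI(X;Y_{[0,N)})\le C_{\rm sym}+\frac{\log|\mathcal S|}k.$$

Let $k\to\infty$ and apply Fano's inequality. ∎

## IV. MEMORY AND INJECTIVITY CONDITIONS

The first two examples satisfy the hypotheses of Theorem 3.1. The other two show what can happen without them.

**(4.1) Example (Gilbert–Elliott channel).** Let $Y_t=X_t+Z_t$ over $\mathbb F$. Given a stationary irreducible aperiodic finite Markov chain $(S_t)$, let the $Z_t$ be independent with $\mathrm P(Z_t=1)=p_{S_t}<1/2$. Every Fourier coefficient of the law of $Z_J$ is the expectation of a product of factors $1-2p_{S_t}$, and so is positive. The translates of this law are therefore linearly independent. Uniform inputs are optimal for additive noise, so RM codes achieve the Shannon capacity of this channel.

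**(4.2) Example (Intersymbol interference and colored Gaussian noise).** Let

$$Y_t=\sum_{i\ge0}h_i(-1)^{X_{t-i}}+Z_t,$$

where $h_0\ne0$, the $h_i$ decay exponentially, and $Z$ is stationary Gaussian with a nonzero rational spectral density.

The noise is a causal moving average of i.i.d. Gaussian innovations with exponentially decaying coefficients. Inputs and innovations before time $-g$ shift $Y_{[0,k)}$ by a vector of exponentially small expected norm. The innovations in $[0,k)$ contribute a fixed nonsingular covariance. Hence $\epsilon_k(g)$ decays exponentially in $g$.

Under $\mathrm P^\circ$, the laws of $Y_{[0,k)}$ given $X_{[0,k)}$ are distinct translates of one law. Their characteristic functions near zero show that they are linearly independent. Thus Theorem 3.1 applies, although the channel is not $\psi$-mixing when the noise has an autoregressive part [1, Thm. 4.7].

**(4.3) Example (Failure without injectivity).** Let $Y_t=X_t+X_{t-1}+Z_t$ over $\mathbb F$, with i.i.d. Bernoulli noise of parameter $p\in(0,1/2)$. The channel is rapidly forgetful, and $C_{\rm sym}=1-h_2(p)$. For a fixed outside input, a codeword and its complement give output laws that differ only at time 0. Both are RM codewords, so $P_e\ge p$ at every rate.

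**(4.4) Example (Total ergodicity is not sufficient).** Let $\alpha=\sum_{i\ge1}2^{-2^i}$, and let $\vartheta$ be uniform modulo 1. Erase the input at time $t$ if the fractional part of $\vartheta+\alpha t$ is less than $1/2$, and deliver it otherwise.

This channel is stationary, causal, and input-memoryless, and $C_{\rm sym}=1/2$. It is totally ergodic for block-memoryless inputs, since the product of a Bernoulli shift and an irrational rotation is ergodic. Hence the coding theorem of [1] provides good codes at all rates below $1/2$.

For a digit position $j<m$, let $d(j)$ be the distance from $j$ to the next larger number $2^i$, $i\ge1$. The fractional part of $\alpha2^j$ is at most $2^{1-d(j)}$. The set $D=\{j<m:d(j)\le\log m\}$ has $O(\log^2m)$ elements, and the fractional parts for $j\notin D$ sum to $O(m^{-1}\log m)$.

Each subcube obtained by fixing the digits in $D$ is therefore erased entirely with probability $1/2-o(1)$. It supports a subcode $\mathrm{RM}(r-|D|,m-|D|)$, whose rate tends to $R$ by (1). Thus

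$$H(X\mid Y_{[0,N)})\ge(R/2-o(1))N,$$

and RM codes fail at every rate $R\in(0,1)$.

## V. DISCUSSION AND SUMMARY OF CONTRIBUTIONS

Relative to [5], the transmitter uses no randomness, the whole codeword is recovered, and the channel need not have finitely many states or outputs. The code depends only on the rate. Corollary 3.4 and Theorem 3.5 identify $C_{\rm sym}$ as the exact threshold of RM codes on injective indecomposable finite-state channels. This includes asymmetric memoryless channels such as the Z-channel, for which the usual reduction to the symmetric case needs a random coset.

The error probability is averaged over codewords, and this cannot be avoided. In Example 4.2 with $h=(1,-1)$ and white noise, the two constant codewords cannot be told apart reliably. The decoder is not efficient. We do not know the weakest rate of forgetting under which the block error probability vanishes.

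## APPENDIX A. PROOFS OF LEMMAS

**(A.1) Proof of Lemma 2.3.** Apply (3) to each value of $q_{t_i}$. This shows that its conditional law given the earlier variables has expected total variation distance at most $\nu\epsilon_k(g)$ from its marginal law. By (2), the marginal law is within $\epsilon_k(g)$ of $K(\cdot|x_{t_i+J})$.

As in Berbee's coupling [11], successively couple each conditional law maximally with this target, using fresh randomness. Each new variable has the target law conditionally on the whole past. The new variables are therefore independent. ∎

**(A.2) Proof of Lemma 2.6.** Write $X(t+v2^j)=\sum_Bt^Bf_B(v)$, where the $f_B$ are independent and uniform on $\mathrm{RM}(r-|B|,m-j)$. Go through the monomials $t^B$, restricted to $J$, in order of increasing degree. Retain those not spanned by earlier ones.

A discarded monomial is a combination of retained monomials of no larger degree. Its coefficient can be absorbed into theirs, which remain independent and uniform. The points of $J$ are distinct modulo $2^e$, so the monomials of degree at most $e$ span $\mathbb F^J$. Hence the retained monomials form a basis and have degree at most $e$. ∎

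**(A.3) Proof of Lemma 2.9.** Choose $k$ with $I(X_{[0,k)};Y_{[0,k)})>kR$. Mutual information is a supremum over finite partitions, so some quantizer has $I(X_{[0,k)};q)>kR$.

Among the linear surjections $A:\mathbb F^k\to\bar G$ with $I(AX_{[0,k)};q)>R\dim\bar G$, choose one of least rank. Then $\bar G\ne\{0\}$. Put $u=AX_{[0,k)}$. For $V\ne\{0\}$, minimality gives $I(u\bmod V;q)\le R(\dim\bar G-\dim V)$. Subtracting yields $I(u;q\mid u\bmod V)>R\dim V$. This is the assertion, because $u$ is uniform. ∎

**(A.4) Proof of Lemma 2.10.** Let $E$ list the positions where the arrays differ, together with both symbols at each of them. Then $H(E)\le M\tau(\delta)$. Given $E$, the variables $u$ and $u'$ determine each other, and so do $(y,u\bmod\mathcal C)$ and $(y',u'\bmod\mathcal C)$. The two entropies thus agree after further conditioning on $E$, and this conditioning lowers each by at most $H(E)$. ∎

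## APPENDIX B. PROOF OF THEOREM 2.11

**(B.1) Restriction to a hyperplane.** Let $Z_v=(U_v,\omega_v)$, $v\in\mathbb F^n$. Here $U=\sum_ib_if_i$ is an RM field, uniform on a code $\mathcal C$, and the $\omega_v$ are finite-valued, i.i.d., and independent of $U$. For a linear subspace $H\subset\mathbb F^n$, let $P_H$ be conditional expectation given $Z_H$. Norms without subscript are $L^2$ norms.

We construct orthogonal projections $\Pi_d$, $d\ge0$, with three properties:

(a) $\Pi_0$ is conditional expectation given $Z_0$.

(b) $\Pi_df$ is a sum of functions that each depend on at most $2^d$ sites.

(c) If $f(Z)$ is invariant under $\mathrm{GL}(n,\mathbb F)$ and $H$ is a linear hyperplane, then

$$\|P_Hf\|^2\le\|\Pi_df\|^2+2^{-d-1}\|f-\Pi_df\|^2.\tag{10}$$

Use the orthonormal basis of functions

$$(-1)^{\xi(U)}\prod_{v\in S}e_v(\omega_v),$$

where $\xi$ is a linear functional on $\mathcal C$, $S\subset\mathbb F^n$, and each $e_v$ belongs to a fixed orthonormal basis of the mean-zero functions. The operator $P_H$ fixes such a function if $S\subset H$ and $\xi$ vanishes on $\mathcal C_H=\{c\in\mathcal C:c|_H=0\}$. Otherwise it annihilates it.

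For a nonzero linear form $\ell$ we have $\mathcal C_{\ker\ell}=\sum_ib_i\,\ell\cdot\mathrm{RM}(r_i-1,n)$. Hence $P_{\ker\ell}$ fixes the basis function exactly when $\ell$ lies in

$$\Lambda=\{\ell:\ \ell|_S=0,\ \ \xi(b_i\ell p)=0\text{ for all }i\text{ and }p\in\mathrm{RM}(r_i-1,n)\}.$$

This is a linear space. Let $E$ be the common kernel of its elements, and call $\dim E=\operatorname{codim}\Lambda$ the *level* of the basis function. We have $S\subset E$. Taking a basis of $\Lambda$ among the coordinates shows that $\mathcal C_E=\sum_{\ell\in\Lambda\setminus\{0\}}\mathcal C_{\ker\ell}$. So the basis function depends only on $Z_E$.

Let $\Pi_d$ project onto the levels at most $d$. Then (b) holds. So does (a), because functions of $Z_0$ are fixed by every $P_H$. A basis function of level greater than $d$ is fixed by at most a fraction $2^{-d-1}$ of the hyperplanes. For invariant $f$ the norm $\|P_Hf\|$ does not depend on $H$, and averaging over $H$ gives (10).

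**(B.2) Lemma** *(Independent symbols). Let $(u_v,y_v)$, $v\in\mathbb F^n$, be i.i.d. copies of an $R$-admissible pair, and let $\rho(r,n)\to R\in(0,1)$. Then*

$$H\big(u\mid y,\ u\bmod\bar G\otimes\mathrm{RM}(r,n)\big)=o(2^n).$$

*Proof:* (i) *Setup.* Let $F$ be uniform on $\bar G\otimes\mathrm{RM}(r,n)$ and independent of $(u,y)$. Put $D_v=(F_v+u_v,y_v)$. The posterior law of $u$ given $D$ equals its posterior law given $y$ and the coset of $u$.

For a nonzero linear functional $a$ on $\bar G$ and $d\le n$, define

$$f_{a,d}=\mathrm E\big[(-1)^{a(F_0)}\bigm|D_v,\ v\in\mathbb F^d\setminus\{0\}\big],\qquad\beta_a(d)=\|f_{a,d}\|^2.$$

The numbers $\beta_a(d)\in[0,1]$ are nondecreasing in $d$. Put $n_0=n-\lfloor n^{1/3}\rfloor$.

(ii) *Some functional is weakly predictable.* Restrict all arrays to $\mathbb F^{n_0}$. The chain rule and translation invariance give

$$\rho(r,n_0)\dim\bar G\ge2^{-n_0}I(F;D)\ge H(D_0\mid D_{\ne0})-H(D_0\mid F_0).$$

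Suppose all $\beta_a(n_0)$ tend to zero along a subsequence. Then the posterior law of $F_0$ given $D_{\ne0}$ tends to the uniform law in probability. The right side tends to $\dim\bar G-H(u_0\mid y_0)>R\dim\bar G$, while the left side tends to $R\dim\bar G$. This is impossible. So there is a $\delta>0$ such that, for all large $n$, some $a$ has $\beta_a(n_0)\ge\delta$.

(iii) *Amplification.* Apply Paragraph B.1 on $\mathbb F^d$ to $Z_v=(F_v,(u_v,y_v))$ and the invariant function $f_{a,d}$. This function does not depend on $(u_0,y_0)$. Adding a constant $b$ to $F$ multiplies it by $(-1)^{a(b)}$. Hence $\Pi_0f_{a,d}=\beta_a(d)(-1)^{a(F_0)}$.

With $H=\mathbb F^{d-1}$, the function $f_{a,d-1}$ is a conditional expectation of $P_Hf_{a,d}$. Thus (10) yields

$$\beta_a(d-1)\le\beta_a(d)-\tfrac12\beta_a(d)\big(1-\beta_a(d)\big).$$

Summing over $n_0<d\le n$ gives $1-\beta_a(n)\le2/(\delta(n-n_0))\to0$. By translation invariance, each $a(F_v)$ can be estimated from $D$ with vanishing error probability. Therefore $H(a(u)\mid D)=H(a(F)\mid D)=o(2^n)$.

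(iv) *Induction on $\dim\bar G$.* In dimension one we are done. Otherwise fix $b$ with $a(b)=1$ and write $u_v=u'_v+a(u_v)b$, with $u'_v\in\ker a$. The pair $(u'_0,(y_0,a(u_0)))$ is $R$-admissible, since its defining inequalities are those of $(u_0,y_0)$ for $V\subset\ker a$. The coset of $u$ determines that of $u'$. There are finitely many possible $a$, so the induction hypothesis and the chain rule complete the proof. ∎

**(B.3) Proof of Theorem 2.11(i).** Put $\bar U=AU$, $j=\lfloor n^{2/3}\rfloor$, and $n'=n-j$. Write the sites as $(v,w)\in\mathbb F^{n'}\times\mathbb F^j$. A superscript $w$ denotes the layer of an array on which $w$ is fixed. Order the layers numerically.

If $F\in\bar G\otimes\mathrm{RM}(r_0,n)$, then the sum of the $F^{w'}$ over all $w'$ that are coordinatewise at most $w$ lies in $\bar G\otimes\mathrm{RM}(r_0-|w|,n')$. Indeed, this sum is the coefficient of the monomial indexed by $w$. Hence $\sigma$ and the earlier layers of $\bar U$ determine

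$$\bar U^w\bmod\bar G\otimes\mathrm{RM}(r_0-|w|,n').$$

By Chebyshev's inequality, all but a fraction $o(1)$ of the $w$ satisfy $|w|\ge j/2-n^{2/5}$. With $r'=r_0-\lceil j/2-n^{2/5}\rceil$, the chain rule gives

$$H(\bar U\mid T,\sigma)\le\sum_wH\big(\bar U^w\mid T^w,\ \bar U^w\bmod\bar G\otimes\mathrm{RM}(r',n')\big)+o(2^n).\tag{11}$$

Now $2r'-n'=2r_0-n+o(\sqrt n)$, whereas $2r_--n'=j+O(\sqrt n)$. By (1),

$$\rho(r',n')\to R_0\qquad\text{and}\qquad\rho(r_-,n')\to1.$$

Each $U^w$ is an RM field of order at least $r_-$. So the pairs $(\bar U^w_v,T^w_v)$ are i.i.d. on $\{v:|v|\le r_-\}$, a set of density $\rho(r_-,n')\to1$. Replace the remaining pairs by independent copies. By Lemma 2.10, this changes each summand in (11) by $o(2^{n'})$. By Lemma B.2, the new summand is $o(2^{n'})$. Both bounds are uniform in $w$. ∎

**(B.4) Lemma** *(Words of low weight). Let $|r-n/2|=O(\sqrt n)$ and $\gamma>0$. Uniformly for $2^{n-r}\le w\le2^{n-\gamma\sqrt n\log n}$, the code $\mathrm{RM}(r,n)$ has $2^{o(w)}$ words of weight at most $w$.*

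*Proof:* We use the derivative method of Kaufman, Lovett, and Porat [12]. Let $d$ be the largest integer with $w2^{d-n}\le1/4$. Then $2^{n-d}<8w$ and $d\ge\gamma\sqrt n\log n-3$.

Let $c$ have weight at most $w$, and let $E$ be a uniform $d$-dimensional subspace. For each $x$, the sum $\sum_{e\in E}c(x+e)$ equals $c(x)$ with probability at least $3/4$. By Hoeffding's inequality, the majority of $8n+1$ independent such sums is wrong at $x$ with probability less than $2^{-n}$. Some choice of the subspaces therefore reproduces $c$ everywhere.

Each sum is a polynomial of degree at most $r-d$ on $\mathbb F^n/E$. Hoeffding's inequality also gives, for large $n$,

$$\rho(r-d,n-d)\le\exp\big(-2(d/2-O(\sqrt n))^2/n\big)\le n^{-2}.$$

Thus $c$ is specified by at most $(8n+1)(n^2+8w/n^2)=o(w)$ bits. ∎

**(B.5) Proof of Theorem 2.11(ii).** (i) *Setup.* It suffices to recover $f=a(\bar U)$ for each coordinate $a$ of $\bar G$. Represent the channel as $T_v=\omega_v(U_v)$ with i.i.d. random maps $\omega_v$, and put $Z_v=(U_v,\omega_v)$.

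On a linear subspace of dimension $d$, the decoder knows the restriction of $T$ and the restriction of $\bar U$ modulo $\bar G\otimes\mathrm{RM}(r_0,d)$. Let $p_d$ be the error probability of the maximum a posteriori estimate of $f(0)$ from these data, with ties resolved as 0. It depends on the subspace only through $d$, and it is nonincreasing in $d$.

Choose $\varepsilon>0$ so small that $(Au,y)$, with $y$ erased with probability $\varepsilon$, is admissible at the rate $R_1=\Phi(\Phi^{-1}(R_0)+2\varepsilon)$. Put $s=\lfloor\varepsilon\sqrt n\rfloor$ and $n_0=n-2s$. Then $\rho(r_0,n_0)\to R_1$, and $\rho(r_-,n_0)$ has a limit in $(0,1)$.

(ii) *Vanishing bit error.* In this part all arrays and $\sigma$ refer to $\mathbb F^{n_0}$. Let $T^\varepsilon$ arise from $T$ by independent erasures of probability $\varepsilon$, and put $O_v=(\sigma,T_{<v},T^\varepsilon_{\ne v})$. Theorem 2.11(i) and the chain rule give

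$$o(2^{n_0})=H(\bar U\mid T^\varepsilon,\sigma)\ge I(\bar U;T\mid T^\varepsilon,\sigma)=\varepsilon\sum_vI(\bar U;T_v\mid O_v).$$

Choose $v$ with the least summand. Let $\pi$ and $\pi'$ be the posterior laws of $U_v$ given $O_v$ and given $(O_v,\bar U)$. The summand equals $\mathrm E\,D(\pi'W\,\|\,\pi W)$ and tends to zero.

Pinsker's inequality and the linear independence of the laws $W(\cdot|u)$ imply $\mathrm E\|\pi'-\pi\|_1\to0$. Since $\pi'$ is concentrated on $\{u:Au=\bar U_v\}$, the value $\bar U_v$ can be estimated from $O_v$ with vanishing error probability. The variable $O_v$ is a randomized function of $(T,\sigma)$. Translation invariance now gives $p_{n_0}\to0$.

(iii) *Three looks.* Let $n_0\le d<n$. In $\mathbb F^{d+1}$ take the three hyperplanes that contain a fixed subspace $E$ of dimension $d-1$, and use the majority of their estimates.

The restrictions of $Z$ to any two of them are conditionally independent given $Z_E$. To see this, take them to be $\{x_1=0\}$ and $\{x_2=0\}$, and write $U=U^{(0)}+x_1U^{(1)}+x_2U^{(2)}+x_1x_2U^{(12)}$. The four coefficients are independent.

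Let $Q$ be the error indicator on one hyperplane. A union bound over pairs and the Cauchy–Schwarz inequality give $p_{d+1}\le3\|P_EQ\|^2$. The function $Q$ is invariant under $\mathrm{GL}(d,\mathbb F)$, so (10) applies.

Let $\Delta=2^{i+1}<2^{r_-}$ and $g=\Pi_iQ$. By property (b), $g$ is a sum of functions of at most $\Delta/2$ sites. Any $2\Delta$ of the $Z_v$ are independent, so the second and fourth moments of $g$ equal those under the product law.

On a power of a fixed finite probability space, every sum $g$ of functions of at most $b$ coordinates satisfies $\|g\|_4\le B^b\|g\|$, where $B$ depends only on the least positive atom [13, Thm. 10.21]. Hölder's inequality therefore yields

$$\|g\|^2=\mathrm E[Qg]\le p_d^{3/4}B^{\Delta/2}\|g\|.$$

Together with (10) this gives

$$p_{d+1}\le3B^\Delta p_d^{3/2}+3p_d/\Delta.\tag{12}$$

For the first $s$ steps take $\Delta=16$. Since $p_{n_0}\to0$, each step at least halves the error probability when $n$ is large. Thus $p_{n_0+s}\le2^{-s}$.

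For the remaining $s$ steps take $\Delta$ between $n^{1/4}$ and $2n^{1/4}$. Then $B^\Delta2^{-s/2}\le1/\Delta$ for large $n$, and (12) becomes $p_{d+1}\le6p_d/\Delta$. Consequently

$$p_n\le(6n^{-1/4})^s\le p:=2^{-(\varepsilon/5)\sqrt n\log n}.$$

(iv) *From bits to the block.* By translation invariance, every $f(v)$ can be estimated with error probability at most $p$. By Markov's inequality, the resulting word is within distance $\sqrt p\,2^n$ of $f$, except with probability $\sqrt p$.

By linear independence, choose $\varphi$ with $\sum_yW(y|u)\varphi(y)=(-1)^{a(Au)}$ for all $u$. Consider the words $f'$ in the known coset $f+\mathrm{RM}(r_0,n)$ that lie within distance $\sqrt p\,2^n$ of the estimate. Select one that maximizes $\sum_v(-1)^{f'(v)}\varphi(T_v)$.

If $f$ is a candidate but is not selected, then some nonzero $c\in\mathrm{RM}(r_0,n)$ of weight $w\le2\sqrt p\,2^n$ satisfies

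$$\sum_{v:\,c(v)=1}(-1)^{f(v)}\varphi(T_v)\le0.$$

Given $U$, the terms are independent and bounded, with mean 1. For fixed $c$ this event thus has probability at most $e^{-\theta w}$. By Lemma B.4, the error probability is at most

$$\sqrt p+\sum_{2^{n-r_0}\le w\le2\sqrt p\,2^n}2^{o(w)}e^{-\theta w}\le2\sqrt p$$

for large $n$. A union bound over the coordinates of $\bar G$ completes the proof. ∎
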